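# Sharp Curvature Bounds for Accelerating Natário Warp Drives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci scalar $R$ is shown to limit the motion of every warp bubble with flat slices and unit lapse. No symmetry, stationarity or particular shape function is assumed. A drive with $R\le0$ is flat. If $R\le\kappa^2$ and the wall has thickness $\Delta$, a cabin of any shape has cruising speed at most $5\kappa\Delta$. For smooth convex cabins with thin walls, the optimal cruising speed is $\kappa\Delta/\sqrt2$ and the optimal sustained acceleration is $\kappa^2\Delta/2$. For drives of Alcubierre type, the longest trip of duration $T$ is found exactly at finite thickness. For zero-expansion drives of radius $\rho$, the optimal speed is asymptotically $\kappa\Delta^2/(\sqrt2\rho)$. These results prove, for the unit-lapse class, a speed limit that Mattingly et al. suggested from plots of curvature invariants. The particular metric they plotted is shown to have a curvature singularity.

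## 1. Introduction

General relativity restricts the speed of a body only relative to the light cones at its own position. Alcubierre [1] used this freedom to move a flat region of space at any speed relative to distant observers. Natário [2] extended the construction to an arbitrary shift vector and found drives with zero expansion. Loup [3] proposed an accelerating variant with a nonconstant lapse.

Most general theorems about these spacetimes concern energy. Pfenning and Ford [4] applied quantum inequalities to the Alcubierre wall and estimated its curvature radius to be of order $\Delta/v$ at speed $v$. Lobo and Visser [5] estimated the total negative energy. Energy-condition violations and other obstructions were established in [2,6,7]. Recently, Bolívar, Vasilev and Abellán [8] found the exact minimum of the total negative energy of a stationary, spherical, zero-expansion bubble. They list lower bounds for individual curvature invariants as an extension still to be made.

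The invariants themselves have mainly been studied one metric at a time. Mattingly et al. [9] plotted four Carminati–McLenaghan invariants [10] for Loup's metric. They judged $R$ to be the most influential, and speculated that the growth of the invariants confines a realistic drive to a finite velocity. Constant-velocity drives were treated in [11–14]. In particular, Rodal [13] showed that Natário's zero-expansion metric is of Petrov type I rather than Class B. He also found its invariants to be much larger than Alcubierre's for the parameters he tested.

Calculations for chosen metrics cannot exclude a better design. This paper gives bounds that hold for all designs in Natário's class and all trajectories. The main result, Theorem 4, is that a thin-walled bubble with cruising speed $\bar v$ must have

$$\sup R\ \ge\ \bigl(2-o(1)\bigr)\,\frac{\bar v^{\,2}}{\Delta^2},$$

and that the constant $2$ is optimal.

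## 2. Method to Bound the Invariants

The signature is $(-+++)$, and Newton's constant and the speed of light equal $1$. Since $R$ is one of the Carminati–McLenaghan invariants, any ceiling on those invariants includes a condition

$$R\le\kappa^2\quad\text{everywhere}.\tag{1}$$

This one-sided condition is the only curvature hypothesis used below.

Consider the line element

$$ds^2=-N^2dt^2+\sum_{i=1}^3(dx^i-X^i\,dt)^2,\tag{2}$$

and put

$$K_{ij}=\tfrac12(\partial_iX_j+\partial_jX_i),\qquad \theta=\nabla\cdot X,\qquad \omega=\nabla\times X,\qquad |K|^2=K_{ij}K_{ij}.$$

The standard $3+1$ expression for the Ricci scalar [15] becomes

$$R=\frac2N(\partial_t+X\cdot\nabla)\frac\theta N+\frac{\theta^2+|K|^2}{N^2}-\frac{2\nabla^2N}{N}.\tag{3}$$

For $N=1$, Eq. (3) will be used in two ways. Along the Eulerian worldlines $dx/dt=X$, it gives a Riccati inequality for $\theta$. This step follows the pattern of the focusing arguments in [2,6], with (1) in place of an energy condition. Integrated against weights on a slice, it then bounds the motion of the cabin.

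**Lemma 1.** *Let $\beta>0$ and $u_0\ge0$, and let $u\in C^1(\mathbb R)$ satisfy $u'\le\beta(u_0^2-u^2)$. Then $|u|\le u_0$. If also $u(0)=u(T)=0$, then on $[0,T]$*

$$-u_0\tanh\bigl(\beta u_0(T-t)\bigr)\le u(t)\le u_0\tanh(\beta u_0t).$$

*Proof.* If $z=-u-u_0$ is positive at some time, it stays positive and satisfies $z'\ge\beta z^2$. It then diverges in finite time, which is impossible. Hence $u\ge-u_0$. The function $-u(T-t)$ satisfies the same differential inequality, so $u\le u_0$. Comparing both functions with the solution $u_0\tanh(\beta u_0t)$ of the corresponding equation gives the last claim. ∎

## 3. Warp Drive Spacetimes

A *warp drive* is the metric (2) on $\mathbb R^4$ with $N=1$ and with $X$ smooth and bounded on each finite time interval. This is the class defined in [2] and adopted in [9]. Its Eulerian worldlines exist for all $t$. Loup's metric has $N\ne1$ and is treated in Appendix A.

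Let a dot denote $\partial_t+X\cdot\nabla$. Equation (3) reduces to

$$R=2\dot\theta+\theta^2+|K|^2,\tag{4}$$

which is Eq. (3.18) of [6]. We have $\partial_iX^j\partial_jX^i=|K|^2-\frac12|\omega|^2$, and therefore

$$\partial_i\partial_j(X^iX^j)=\theta^2+2X\cdot\nabla\theta+|K|^2-\tfrac12|\omega|^2 .$$

This gives the divergence form

$$R=2\partial_t\theta+\partial_i\partial_j(X^iX^j)+\tfrac12|\omega|^2.\tag{5}$$

Related identities for the energy density and pressure appear in [6].

Let the *cabin* $C\subset\mathbb R^3$ be nonempty and compact. Let $\xi(t)$ be a smooth trajectory with velocity $v=\xi'$, and put $y=x-\xi(t)$ and $d(y)=\operatorname{dist}(y,C)$. A *bubble of thickness $\Delta$* is a warp drive with

$$X=v(t)\ \text{ where } d=0,\qquad X=0\ \text{ where } d\ge\Delta .$$

The shift is arbitrary in the wall $W=\{y:0<d<\Delta\}$. The *cruising speed* is

$$\bar v=\limsup_{T\to\infty}\frac{|\xi(T)-\xi(0)|}{T}.$$

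In the coordinates $(t,y)$ the metric again has the form (2), with shift $Y=X-v$. Thus (4) and (5) also hold for $Y$. This shift vanishes on $C$ and equals $-v$ where $d\ge\Delta$.

A cabin is *regular* if it is a convex body with smooth boundary $\Sigma$. In that case $\nu$ denotes the outward normal, $q_1,q_2\ge0$ the principal curvatures, and $1/\rho$ their maximum over $\Sigma$. In the coordinates $y=p+s\nu(p)$, with $p\in\Sigma$ and $0\le s\le\Delta$,

$$d^3y=J\,ds\,dA,\qquad 1\le J=(1+sq_1)(1+sq_2)\le(1+\Delta/\rho)^2.\tag{6}$$

## 4. Bounds for the Accelerating Warp Drive

### 4.1 Bounds While Varying the Time

**Theorem 1.** *A warp drive satisfying (1), with $\kappa\ge0$, has $|\theta|\le\frac{\sqrt3}2\kappa$ everywhere. A warp drive with $R\le0$ is flat.*

*Proof.* Since $|K|^2\ge\theta^2/3$, Eq. (4) gives $\dot\theta\le\frac23\bigl(\frac34\kappa^2-\theta^2\bigr)$. Apply Lemma 1 along each Eulerian worldline. If $\kappa=0$, then $\theta\equiv0$, and (4) gives $|K|^2=R\le0$. The slices are flat and $K\equiv0$, so the Riemann tensor vanishes [2]. ∎

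Thus $R$ alone detects every nonflat warp drive. From now on $\kappa>0$.

**Theorem 2.** *Let a bubble satisfy (1).*

*(a) For a cabin of any shape, the distance covered in any time interval of length $T$ is at most $\Delta(5\kappa T+3)$.*

*(b) For a regular cabin, at every instant,*

$$|v|\le\frac{\sqrt{11}}2\Bigl(1+\frac\Delta\rho\Bigr)\kappa\Delta,\qquad \int_W|Y|^2\,d^3y\le\frac{11}4\Bigl(1+\frac\Delta\rho\Bigr)^4|\Sigma|\,\kappa^2\Delta^3.\tag{7}$$

Here and below, the distance covered between $t_1$ and $t_2$ means $|\xi(t_2)-\xi(t_1)|$.

*Proof.* (a) A vector $Z$ carried by the flow of $X$ is stretched at the logarithmic rate $\lambda=K(Z,Z)/|Z|^2$. In an orthonormal frame adapted to $Z$,

$$\theta^2+|K|^2\ge\theta^2+\lambda^2+\tfrac12(\theta-\lambda)^2\ge\tfrac43\lambda^2 .$$

Integrate (4) over a time $\tau\le1/(\sqrt3\kappa)$ and use Theorem 1. This gives

$$\Bigl(\int\lambda\,dt\Bigr)^2\le\tau\int\lambda^2dt\le\tfrac34\tau\bigl(\kappa^2\tau+2\sqrt3\kappa\bigr)\le\tfrac74 .$$

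In such a time the flow therefore stretches lengths by a factor of at most $e^{\sqrt7/2}<3.76$.

Suppose the cabin is displaced by $D\mathbf e$, with $D>0$ and $|\mathbf e|=1$, during an interval $[t_1,t_2]$ of length at most $1/(\sqrt3\kappa)$. Let $t_0$ be the last time in the interval at which $\xi\cdot\mathbf e=\xi(t_1)\cdot\mathbf e$. Let $p\in C$ minimize $p\cdot\mathbf e$.

The Eulerian observer at $\xi(t_0)+p$ moves with the cabin. The observer at $\xi(t_0)+p-\Delta\mathbf e$ stays at rest until $t_2$, because the cabin never comes closer to it than $\Delta$. Their separation grows from $\Delta$ to at least $\Delta+D$. Hence $D\le2.76\Delta$. An interval of length $T$ splits into at most $\sqrt3\kappa T+1$ such intervals, which proves (a).

(b) The field $X$ has compact support on each slice, so $\int\theta\,d^3x=0$ for all $t$. Integrating (5) gives

$$\tfrac12\int|\omega|^2=\int_WR\le\kappa^2|W|.$$

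Together with Theorem 1, this yields

$$\int|\nabla X|^2=\int\theta^2+\int|\omega|^2\le\tfrac{11}4\kappa^2|W|.$$

On each normal segment, $Y$ vanishes at $s=0$, so

$$|Y(p+s\nu)|^2\le\Delta\int_0^\Delta|\nabla Y|^2J\,ds' .$$

For the first inequality in (7), set $s=\Delta$ and integrate over $\Sigma$. For the second, integrate over $W$. In both cases use (6). ∎

### 4.2 Bounds While Varying the Acceleration

Call a bubble *unidirectional* if $X$ is everywhere parallel to a fixed unit vector $\mathbf e_3$, as in Alcubierre's drive. Put

$$k=\kappa/\sqrt2 .$$

**Lemma 2.** *Let the cabin be regular and $\Delta\le3\rho$. Let $u(t)$ be smooth with $|u'|+u^2\le k^2$, and let $0<\mu<1$. There is a unidirectional bubble satisfying (1) with $v=\mu\Delta u(t)\,\mathbf e_3$, and with $X=0$ whenever $u=0$.*

*Proof.* The wall will be a smoothing of the linear profile used in [4]. Choose $\gamma>0$ with $(1-\gamma)/(1+\gamma)\ge\mu$. There is a smooth function $\chi$ with values in $[0,1]$, supported in $(0,\Delta)$, such that

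$$s\chi'(s)\le\gamma,\qquad L:=\int\chi\,ds\ge(1-\gamma)\Delta .$$

Indeed, let $\chi$ rise to $1$ as a slowly varying function of $\ln s$ within $(0,\gamma\Delta/2)$, and fall monotonically to $0$ within $(\Delta-\gamma\Delta/2,\Delta)$.

Put $f(s)=L^{-1}\int_0^s\chi$. Then $0\le f'\le1/L$, $f\le s/L$ and $ff''\le\gamma/L^2$. Hence

$$(f^2)''\le2(1+\gamma)/L^2,\qquad 0\le(f^2)'\le2s/L^2 .$$

Take $Y=-v_3(t)f(d)\,\mathbf e_3$ with $v_3=\mu\Delta u$. Equation (5) gives

$$R=-2v_3'f'\nu_3+v_3^2\Bigl[(f^2)''\nu_3^2+(f^2)'\,\partial_3^2d+\tfrac12f'^2(1-\nu_3^2)\Bigr].$$

The Hessian of $d$ annihilates $\nu$ and has tangential eigenvalues $q_i/(1+q_id)$. Thus $\partial_3^2d\le(1-\nu_3^2)/(\rho+d)$. Also $d/(\rho+d)\le\frac34$ in the wall. The bracket is therefore at most $2(1+\gamma)/L^2$. Since $\mu\Delta\le L/(1+\gamma)$,

$$R\le\frac{2|v_3'|}{L}+\frac{2(1+\gamma)v_3^2}{L^2}\le2\bigl(|u'|+u^2\bigr)\le\kappa^2 .\qquad∎$$

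**Theorem 3.** *A unidirectional bubble with a regular cabin that satisfies (1) has $|v|\le k\Delta$. If $X=0$ for $t\le0$ and for $t\ge T$, then on $[0,T]$*

$$|v(t)|\le k\Delta\tanh\bigl(k\min\{t,T-t\}\bigr),$$

*and*

$$|\xi(T)-\xi(0)|\le2\Delta\ln\cosh\frac{\kappa T}{2\sqrt2}.\tag{8}$$

*For $\Delta\le3\rho$, none of these bounds can be lowered.*

*Proof.* Here $K_{33}=\theta$, so $|K|^2\ge\theta^2$, and (4) gives $\dot\theta\le k^2-\theta^2$. By Lemma 1, $|\theta|\le k$. For a trip of duration $T$, the same lemma gives

$$-k\tanh k(T-t)\le\theta\le k\tanh kt .$$

Integrate $\theta=\partial_3Y_3$ along normal segments on which $\nu=-\mathbf e_3$ (rear) and $\nu=\mathbf e_3$ (front). This gives

$$v_3=\int_{\rm rear}\theta\,ds=-\int_{\rm front}\theta\,ds .$$

Both velocity bounds follow, and (8) is the time integral of the second.

For sharpness of the first bound, take $u=k$ in Lemma 2. For the others, start from

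$$u=k\tanh\bigl(k\max\{0,\min\{t,T-t\}-\tau\}\bigr),\qquad\tau>0 .$$

This function is Lipschitz and satisfies $|u'|+u^2\le k^2$ almost everywhere. That constraint is convex, so mollification on a scale smaller than $\tau$ preserves it. Apply Lemma 2, and let $\tau\to0$ and $\mu\to1$. ∎

### 4.3 Bounds While Varying the Skin Depth

The inequality $|K|^2\ge\theta^2$ fails for a general shift, so the preceding proof does not extend. The next theorem shows that the extra freedom nevertheless gives no gain in cruising speed when the wall is thin.

**Theorem 4.** *Fix a regular cabin $C$, and use units in which its diameter is $1$. There are constants $c_0,\Delta_0>0$, depending only on $C$, with the following property. Let $\Delta\le\Delta_0$ and $\varepsilon=c_0\Delta^{2/5}$. Every bubble satisfying (1) obeys, for all $t$ and all $t_2-t_1=T>0$,*

$$|\xi(t_2)-\xi(t_1)|\le(1+\varepsilon)\Bigl(\frac{\kappa\Delta T}{\sqrt2}+\sqrt{\tfrac32}\,\Delta\Bigr),\tag{9}$$

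$$|v(t)|\le(1+\varepsilon)\frac{\sqrt3}{2}\kappa\Delta,\tag{10}$$

$$|v(t_2)-v(t_1)|\le(1+\varepsilon)\frac{\kappa^2\Delta}{2}\,T+\varepsilon\kappa\Delta.\tag{11}$$

*The term $\sqrt{3/2}\,\Delta$ may be omitted if $X=0$ at $t_1$ and $t_2$. The coefficients $1/\sqrt2$ in (9) and $1/2$ in (11) are optimal. In particular, over all such bubbles,*

$$\frac{\kappa\Delta}{\sqrt2}\le\sup\bar v\le(1+\varepsilon)\frac{\kappa\Delta}{\sqrt2}.\tag{12}$$

*Proof.* Below, $c$ denotes constants depending only on $C$. By (7),

$$|v|\le c\kappa\Delta,\qquad\int_W|Y|^2\le c\kappa^2\Delta^3 .$$

*Step 1: a weighted inequality.* Let $\varphi(y)\ge0$ be smooth on $\overline W$. Multiply (5), written for $Y$, by $\varphi$ and integrate twice by parts. On the inner face $Y=0$. On the outer face $Y=-v$ and $\nabla Y=0$. Dropping the nonnegative vorticity term gives

$$2\frac{d}{dt}\int_W\theta\varphi-\oint_{d=\Delta}(v\cdot\nu)(v\cdot\nabla\varphi)\le\kappa^2\int_W\varphi+c\kappa^2\Delta^3\sup_W|\nabla^2\varphi|.\tag{13}$$

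*Step 2: the weight.* Put $\eta=\Delta^{1/5}$. Given a unit vector $\mathbf e$, choose $p_0\in\Sigma$ with $\nu(p_0)=\mathbf e$. Take a smooth $w\ge0$ on $\Sigma$, supported within distance $\eta$ of $p_0$, with $\int_\Sigma w\,dA=1$. Extend it to be constant along normals. Rescaling a fixed bump function in local charts gives, uniformly in $\mathbf e$,

$$|\nabla^jw|\le c\eta^{-2-j}\quad(j=0,1,2).$$

The support of $w$ in $W$ has volume at most $c\eta^2\Delta$, and on it $\nu\cdot\mathbf e\ge1-c\eta^2$. Define $m=\oint_{d=\Delta}w\nu$. By (6) and the Cauchy–Schwarz inequality,

$$m\cdot\mathbf e\ge1-c\eta^2,\qquad (v\cdot m)^2\le(1+c\Delta)\oint_{d=\Delta}w\,(v\cdot\nu)^2.\tag{14}$$

*Step 3: the distance.* Take $\varphi=(\Delta-d)w$. Then $\nabla\varphi=-w\nu$ on the outer face, and

$$|\nabla^2\varphi|\le c\bigl(\Delta\eta^{-4}+\eta^{-3}+\eta^{-2}\bigr)\le c\eta^{-3},\qquad\int_W\varphi\le(1+c\Delta)\frac{\Delta^2}2 .$$

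Since $\Delta\eta^{-3}=\eta^2$, inequality (13) becomes

$$\oint_{d=\Delta}w\,(v\cdot\nu)^2+2\frac d{dt}\int_W\theta\varphi\le(1+c\eta^2)\frac{\kappa^2\Delta^2}2 .$$

Theorem 1 gives $\bigl|\int_W\theta\varphi\bigr|\le(1+c\Delta)\frac{\sqrt3}4\kappa\Delta^2$. Integrate in time and use (14):

$$\int_{t_1}^{t_2}(v\cdot m)^2dt\le(1+c\eta^2)\,\Delta^2\Bigl(\frac{\kappa^2T}2+\sqrt3\,\kappa\Bigr).$$

The last term is absent if $X=0$ at both endpoints.

Now choose $\mathbf e$ so that $\xi(t_2)-\xi(t_1)=D\mathbf e$ with $D\ge0$. Then $D\,(m\cdot\mathbf e)=\int v\cdot m\,dt$, so Cauchy–Schwarz gives

$$D^2\le(1+c\eta^2)\,\Delta^2\Bigl(\frac{\kappa^2T^2}2+\sqrt3\,\kappa T\Bigr)\le(1+c\eta^2)\,\Delta^2\Bigl(\frac{\kappa T}{\sqrt2}+\sqrt{\tfrac32}\Bigr)^2 .$$

This proves (9).

*Step 4: the instantaneous speed.* The divergence theorem gives

$$\int_W\theta w=-v\cdot m-\int_WY\cdot\nabla w .\tag{15}$$

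The last integral has absolute value at most

$$(c\kappa^2\Delta^3)^{1/2}\,(c\eta^{-4}\Delta)^{1/2}=c\kappa\Delta\,\eta^3 .$$

By Theorem 1, the left side of (15) has absolute value at most $(1+c\Delta)\frac{\sqrt3}2\kappa\Delta$. Taking $\mathbf e$ along $v(t)$ proves (10).

*Step 5: the acceleration.* Take $\varphi=w$ in (13). The boundary term has absolute value at most $c\kappa^2\Delta^2\eta^{-1}$, and the last term is at most $c\kappa^2\Delta^3\eta^{-4}$. Hence

$$2\frac d{dt}\int_W\theta w\le(1+c\eta^4)\,\kappa^2\Delta .$$

Integrating and using (15),

$$\bigl(v(t_1)-v(t_2)\bigr)\cdot m\le(1+c\eta^4)\frac{\kappa^2\Delta T}2+c\kappa\Delta\,\eta^3 .$$

Taking $\mathbf e$ along $v(t_1)-v(t_2)$ proves (11).

*Step 6: sharpness.* Lemma 2 with $u=k$ and $\mu\to1$ gives the lower bound in (12). With $u=k\tanh kt$ it gives

$$|v(T)-v(0)|=\mu k\Delta\tanh kT .$$

Let $\mu\to1$ and $\Delta\to0$, and then $kT\to0$. This shows that the coefficient $k^2\Delta=\kappa^2\Delta/2$ in (11) cannot be reduced. ∎

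Theorems 3 and 4 also determine the best finite trip to within a fixed multiple of $\Delta$. Let $D_*(T)$ be the supremum of the distance covered by all bubbles that satisfy (1) and have $X=0$ outside $0<t<T$. Since $2\ln\cosh(x/2)\ge x-2\ln2$,

$$\frac{\kappa\Delta T}{\sqrt2}-2\Delta\ln2\ \le\ D_*(T)\ \le\ (1+\varepsilon)\frac{\kappa\Delta T}{\sqrt2}.$$

### 4.4 Bounds While Varying the Radius

The size of the cabin does not enter the leading term of (12). It does enter once zero expansion is imposed. Let $C$ be the ball of radius $\rho$, and put

$$b=\rho+\Delta,\qquad r_0=\rho+\Delta/2,\qquad\delta=\Delta/\rho .$$

**Theorem 5.** *A bubble with $\theta\equiv0$ that satisfies (1) obeys, at every instant and for every $\alpha\in(0,\pi/2]$,*

$$|v|\le\frac{\kappa\Delta^2}{\sqrt2\,r_0}\,\frac{\alpha}{\sin\alpha}\Bigl(1+\frac{\delta}{\sqrt2\,\alpha}\Bigr)\Bigl(1+\frac{\delta^2}{24}\Bigr).\tag{16}$$

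*Conversely, every smooth trajectory with $\sup|v|<\kappa\Delta^2/\bigl(\sqrt2(\rho+2\Delta)\bigr)$ is realized by such a bubble, whatever its acceleration. The optimal speed is therefore*

$$\bigl(1+O(\delta^{2/3})\bigr)\,\frac{\kappa\Delta^2}{\sqrt2\,\rho}\qquad(\delta\to0).$$

*Proof.* By (4), $R=|K|^2$. Fix $t$ and use spherical coordinates $(r,\vartheta,\phi)$ for $y$, with polar axis along $v$. Then $|K_{rr}|\le\kappa$ and $2|K_{r\vartheta}|\le\sqrt2\kappa$ in the orthonormal frame.

Let $U$ and $V$ be the averages over $\phi$ of $Y_r$ and $Y_\vartheta$. Both vanish at $r=\rho$. At $r=b$ they equal $-|v|\cos\vartheta$ and $|v|\sin\vartheta$. Averaging the strain components gives

$$|\partial_rU|\le\kappa,\qquad\Bigl|r\,\partial_r\frac Vr+\frac{\partial_\vartheta U}r\Bigr|\le\sqrt2\kappa.\tag{17}$$

In particular, $|U|\le\kappa\Delta$ in the wall.

The averaged divergence equation is $\sin\vartheta\,\partial_r(r^2U)+r\,\partial_\vartheta(V\sin\vartheta)=0$. Integrating it over $\rho<r<b$ and over polar angles from $0$ to $\vartheta$ gives

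$$\int_\rho^brV\,dr=\tfrac12b^2|v|\sin\vartheta .$$

This is a conical version of the return-flux identity of [8]. Write $rV=r^2\,(V/r)$ and integrate by parts, using $(r^3-r_0^3)/3$ as the antiderivative of $r^2$:

$$\frac{b^3+2r_0^3}{6b}\,|v|\sin\vartheta=-\int_\rho^bh\;r\,\partial_r\frac Vr\,dr,\qquad h=\frac{r^3-r_0^3}{3r}.\tag{18}$$

The arithmetic–geometric mean inequality gives $(b^3+2r_0^3)/(6b)\ge r_0^2/2$. Also $h=r_0(r-r_0)+(r-r_0)^3/(3r)$, so

$$\int_\rho^b|h|\,dr\le\frac{r_0\Delta^2}4\Bigl(1+\frac{\delta^2}{24}\Bigr).$$

Average (18) over $|\vartheta-\pi/2|\le\alpha$ with respect to $d\vartheta$. The mean of $\sin\vartheta$ is $\sin\alpha/\alpha$. The mean of $\partial_\vartheta U/r$ has absolute value at most $\kappa\delta/\alpha$. With (17),

$$\frac{r_0^2}2\,\frac{\sin\alpha}\alpha\,|v|\le\Bigl(\sqrt2\kappa+\frac{\kappa\delta}\alpha\Bigr)\frac{r_0\Delta^2}4\Bigl(1+\frac{\delta^2}{24}\Bigr),$$

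which is (16). The choice $\alpha=\delta^{1/3}$ gives the stated error term.

For the converse, use Natário's field $Y=-\nabla\times\bigl(n(r)\,v(t)\times y\bigr)$, where $n=0$ for $r\le\rho$ and $n=\frac12$ for $r\ge b$. Its nonzero strain components are [2]

$$K_{rr}=-2K_{\vartheta\vartheta}=-2K_{\phi\phi}=-2|v|n'\cos\vartheta,\qquad 2K_{r\vartheta}=|v|(2n'+rn'')\sin\vartheta .$$

For any time dependence of $v$, therefore,

$$R=|v|^2\Bigl[6n'^2\cos^2\vartheta+\tfrac12(2n'+rn'')^2\sin^2\vartheta\Bigr].$$

On an interval of length $\ell<\Delta$ centered at $r_0$, let $n''$ equal $2/\ell^2$ on the first half and $-2/\ell^2$ on the second, with $n$ constant on either side. Then mollify. The resulting profile rises by $\frac12$ and has $|n'|\le1/\ell$ and $|n''|\le2/\ell^2$. Since $b\ge\ell$,

$$R\le|v|^2\max\Bigl\{\frac6{\ell^2},\ \frac{2(b+\ell)^2}{\ell^4}\Bigr\}=\frac{2|v|^2(b+\ell)^2}{\ell^4}.$$

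Taking $\ell$ close to $\Delta$ completes the proof. ∎

For these drives $R$ is $-16\pi$ times the Eulerian energy density. The thin-wall minimum energy $v^2\rho^4/(4\Delta^3)$ of [8], divided by the volume of the wall, therefore implies $\sup R\ge(1-o(1))\,v^2\rho^2/\Delta^4$. Theorem 5 doubles this bound and shows that the new constant is optimal.

## 5. Conclusions

An upper bound on one curvature invariant limits the speed of every bubble in Natário's class. The optimal values under $R\le\kappa^2$ are as follows.

| Class of drive | Optimal speed | Range of validity |
|---|---|---|
| Arbitrary shift | $\kappa\Delta/\sqrt2$ (cruising) | regular cabin, $\Delta\to0$ |
| Unidirectional | $\kappa\Delta/\sqrt2$ (instantaneous) | regular cabin, exact for $\Delta\le3\rho$ |
| Zero expansion | $\kappa\Delta^2/(\sqrt2\rho)$ (instantaneous) | spherical cabin, $\Delta/\rho\to0$ |

In the thin-wall limit, no shift vector cruises faster than a suitably smoothed Alcubierre drive. Imposing zero expansion lowers the optimal speed by the factor $\Delta/\rho$. This extends the numerical comparison of two metrics in [13] to a comparison of the best members of each class.

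The results have the following limits.

- They assume flat slices, unit lapse, and exact matching to the cabin and the exterior.
- Sharpness refers to the one-sided condition (1). The profiles of Lemma 2 have large negative $R$ near the outer face. All the upper bounds remain valid under $|R|\le\kappa^2$, but that condition may allow smaller constants in Theorems 3 and 4.
- For arbitrary shifts, the best thin-wall constant for the instantaneous speed is shown only to lie between $1/\sqrt2$ and $\sqrt3/2$.

## Appendix A. The Wake of Loup's Metric

Up to the overall sign convention, the line element printed in [9] is (2) with

$$N=1-2nar\cos\vartheta,\qquad n=\tfrac14\bigl[1+\tanh\sigma(r-\rho)\bigr],$$

and with orthonormal shift components

$$X_r=2(2n^2+rn')\,at\cos\vartheta,\qquad X_\vartheta=-2n(2n+rn')\,at\,r^2\sin\vartheta .$$

**Proposition.** *Let $\sigma>0$, $a\ne0$ and $t\ne0$. For all sufficiently large $r$, the Ricci scalar of this metric has a third-order pole on the surface $N=0$.*

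*Proof.* The lapse is independent of $t$. By (3), $N^3R$ extends smoothly across $N=0$, where it equals $-2\theta\,X\cdot\nabla N$. As $r\to\infty$, the function $n-\frac12$ and its derivatives decay exponentially. Up to exponentially small terms,

$$\theta=2at\Bigl(\frac1r-r\Bigr)\cos\vartheta,\qquad X\cdot\nabla N=-a^2t\,\bigl(\cos^2\vartheta+r^2\sin^2\vartheta\bigr).$$

For large $r$, the equation $N=0$ has the solution $\cos\vartheta=1/(2nar)$, and $\partial_\vartheta N\ne0$ there. Substitution gives

$$N^3R\,\big|_{N=0}=-4a^2t^2r^2\,\bigl(1+o(1)\bigr)\ne0 .\qquad∎$$

Thus $R$ diverges with opposite signs on the two sides of a surface asymptotic to the plane $r\cos\vartheta=1/a$. This plane is perpendicular to the motion, as is the wake of large positive and negative curvature described in [9]. The metric plotted there is singular and satisfies (1) for no $\kappa$. Lemma 2 and Theorem 5 supply accelerating drives that are smooth everywhere.
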